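\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title{A short proof of a special case of effective equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mohammadi's effective equidistribution theorem for closed orbits of $\SO(2,1)$ in $\SL_3(\R)/\SL_3(\Z)$. It needs no non-divergence estimate, no relative traces and no effective generation, and it raises the exponent from $10^{-7}$ to $10^{-5}$.
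\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H=\SO(B)$, where $B(v)=2v_1v_3-v_2^2$ on $\R^3$. This group acts on the space $X=\SL_3(\R)/\SL_3(\Z)$ of unimodular lattices, whose Haar probability measure we denote by $m$. Dani and Margulis~\cite{DM} showed that every $H$-orbit is dense or closed. The closed ones have finite volume, and by the theorems of Ratner~\cite{Ra} and Mozes and Shah~\cite{MS} any sequence of distinct closed orbits equidistributes in $X$.

Einsiedler, Margulis and Venkatesh~\cite{EMV} obtained a polynomial rate for a large class of semisimple groups; see~\cite{EM} for a survey and~\cite{Wi,ELMW} for extensions. For our $H$ and $X$, Mohammadi~\cite{Mo} simplified their argument, treated finite unions of orbits, and found an explicit exponent. The purpose of this paper is to give a simpler proof of his theorem.

We keep the guiding idea of~\cite{EMV,Mo}, which goes back to Margulis and Ratner: a large volume forces generic points to lie close together, and two such points give extra almost invariance. We also keep the use of expanding translates of unipotent arcs, which~\cite{Mo} attributes to Margulis. Four changes remove most of the machinery that surrounds this idea.
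\begin{enumerate}
\item We fix the test function first and prove that the whole union equidistributes. A single orbit that works for all test functions is found only at the end. Relative traces are therefore not needed.
\item We stop the divergence of two nearby points while it is still small and apply Taylor's formula, with a polynomial weight along the arc. The weight handles every transversal displacement, so the points need not be moved into general position. The result is a bound on a Lie derivative, which passes to the whole Lie algebra by linearity.
\item The pigeonhole step is Blichfeldt's volume argument, applied to a tube around the orbits. It uses no covering and is valid in the cusp.
\item Because of this, all our estimates hold in unweighted $C^k$ norms. One application of property (T), to the square root of a density, then replaces both quantitative non-divergence and the iteration of a convolution operator. The square root device is a standard one; see~\cite[\S4]{GMSY} for a recent use with almost invariant measures on homogeneous spaces.
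\end{enumerate}
The only deep inputs are two spectral gaps, recalled in Section~\ref{sec:notation}. Stronger forms of both are used in~\cite{Mo}.

Let $Hx_1,\dots,Hx_N$ be distinct closed orbits, and let $\mu_i$ be the $H$-invariant probability measure on $Hx_i$. Put
\[
\A=\bigcup_iHx_i,\qquad \vol(\A)=\sum_i\vol(Hx_i).
\]
The norms below are defined in Section~\ref{sec:notation}.

\begin{thm}\label{thm:main}
There are absolute constants $c,M_0>0$ with the following property. Suppose that $\vol(\A)>M_0$, and let $Hx_{i_0}$ be an orbit of largest volume in $\A$. Then for all $f\in C_c^\infty(X)$,
\[
\left|\int_Xf\,d\mu_{i_0}-\int_Xf\,dm\right|\le c\,\Sob_{20}(f)\vol(\A)^{-\delta},\qquad \delta=10^{-5}.
\]
The same holds with $\|f\|_{C^3}$ in place of $\Sob_{20}(f)$.
\end{thm}

This contains \cite[Theorem 1.1]{Mo}, where $\delta=10^{-7}$ and $i_0$ is not specified. We deduce it from the next statement. Here $H^\circ$ is the identity component of $H$, and each closed $H$-orbit consists of one or two closed $H^\circ$-orbits.

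\begin{thm}\label{thm:union}
Let $\A$ be a nonempty finite union of closed $H^\circ$-orbits, and let $\mu_\A$ be its volume measure normalized to have mass one. Then for all $f\in C_c^\infty(X)$,
\[
|\mu_\A(f)-m(f)|\ll\vol(\A)^{-1/210}\|f\|_{C^3}.
\]
\end{thm}

Section~\ref{sec:markov} records the consequence for the Markov spectrum.

\section{Notation and preliminaries}\label{sec:notation}

Write $G=\SL_3(\R)$ and $\Gamma=\SL_3(\Z)$, and let $\gf$ and $\hf$ be the Lie algebras of $G$ and $H$. Put
\[
D=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
Z=\begin{pmatrix}0&0&1\\0&0&0\\0&0&0\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s&s^2/2\\0&1&s\\0&0&1\end{pmatrix},
\]
and $a_t=\exp(tD)$. Both $a_t$ and $u_s$ lie in $H^\circ$, and $a_tu_s=u_{e^ts}a_t$. We have $\gf=\hf\oplus\rf$, where $\rf$ is the irreducible $\Ad(H^\circ)$-module of matrices
\[
r=\begin{pmatrix}r_2&-r_1&r_0\\ r_3&-2r_2&r_1\\ r_4&-r_3&r_2\end{pmatrix}.
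\]
Note that $Z\in\rf$. For $v\in\gf$ let $P_v(s)$ be the $(1,3)$ entry of $\Ad(u_s)v$. It is a polynomial in $s$ of degree at most $4$, and it is linear in $v$. For $r\in\rf$ as above,
\begin{equation}\label{e:P}
P_r(s)=r_0+2r_1s+3r_2s^2+r_3s^3+\tfrac14r_4s^4 ,
\end{equation}
so $r\mapsto P_r$ is injective on $\rf$.

Fix a Euclidean norm on $\gf$ and an orthonormal basis $W_1,\dots,W_8$. Let $\gf_\rho$ and $\rf_\rho$ be the closed balls of radius $\rho$ about $0$. The associated right-invariant metric on $G$ descends to $X$, and $\vol$ is the induced volume on $H$-orbits. Constants implied by $O$, $\ll$ and $\asymp$ are absolute, except for dependence shown by a subscript.

Functions are real valued, and $\sigma(f)$ means $\int f\,d\sigma$. For $g\in G$ and $W\in\gf$ put $(f\circ g)(x)=f(gx)$ and $Wf(x)=\frac{d}{dt}\big|_{t=0}f(\exp(tW)x)$. Then
\begin{equation}\label{e:comm}
W(f\circ g)=\big((\Ad(g)W)f\big)\circ g,\qquad ZDf=DZf+2Zf .
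\end{equation}
The second identity is the derivative at $t=0$ of the first, taken with $W=Z$ and $g=a_t$. Define
\[
\|f\|_{C^d}=\max_{\deg\mathcal D\le d}\|\mathcal Df\|_\infty,\qquad
\Sob_d(f)^2=\sum_{\deg\mathcal D\le d}\|\alpha_1^d\,\mathcal Df\|_{L^2(m)}^2 .
\]
Here $\mathcal D$ runs over monomials in the $W_j$, and $1/\alpha_1(x)$ is the length of a shortest nonzero vector of the lattice $x$. Let $C_b^\infty(X)$ be the space of smooth functions whose $C^d$ norms are all finite. By~\eqref{e:comm}, $\|f\circ g\|_{C^3}\ll\|f\|_{C^3}$ for $g$ in any fixed compact set.

\medskip
\textbf{Two spectral gaps.}
The first is uniform mixing on closed orbits. If $Y$ is a closed $H^\circ$-orbit with invariant probability measure $\mu_Y$, and $F\in C_b^\infty(X)$, then
\begin{equation}\label{e:decay}
\left|\mu_Y\big((F\circ u_s)F\big)-\mu_Y(F)^2\right|\ll(1+|s|)^{-9/20}\|F\|_{C^1}^2 .
\end{equation}
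This is a standard form of Selberg's theorem (compare \cite[\S6]{EMV}), and we recall how it is obtained. If $Y=H^\circ g\Gamma$, then $B\circ g$ is proportional to a rational form~\cite{DM}. The spin group of that form is the norm one group of an indefinite quaternion algebra over $\Q$. Hence $Y$ is covered by $\SL_2(\R)/\Lambda$ for a congruence subgroup $\Lambda$ of this group. By Selberg~\cite{Se} and Jacquet and Langlands~\cite{JL}, the nonzero Laplace spectrum of the corresponding hyperbolic surface lies in $[3/16,\infty)$. So the irreducible constituents of $L^2_0(Y)$ have matrix coefficients in $L^{4+\eps}$ for all $\eps>0$. By~\cite{CHH}, unit eigenvectors $\xi,\xi'\in L^2_0(Y)$ of a fixed maximal compact subgroup $K<H^\circ$ then satisfy
\[
|\langle u_s\xi,\xi'\rangle|\le\Xi(u_s)^{1/2}\ll(1+|s|)^{-9/20},
\]
where $\Xi$ is the Harish-Chandra function. Finally, the $L^2$ norms of the terms in the Fourier series of $F-\mu_Y(F)$ along $K$ have sum $O(\|F\|_{C^1})$. This gives~\eqref{e:decay}.

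The second is Kazhdan's property (T) for $G$~\cite{Ka}. Since $G$ is connected, the neighborhood $\exp(\gf_1)$ of the identity is a Kazhdan set. Thus every $F\in L^2(m)$ satisfies
\begin{equation}\label{e:T}
\|F-m(F)\|_{L^2}\ll\sup_{W\in\gf_1}\|F\circ\exp W-F\|_{L^2}.
\end{equation}

\medskip
\textbf{Two elementary lemmas.}
The first computes the volume of a tube.

\begin{lem}\label{lem:tube}
There is an absolute $\rho_0>0$ such that the following holds for $0<\rho\le\rho_0$. If $E$ is a Borel subset of a finite union $\A$ of closed $H^\circ$-orbits, then
\[
m(\exp(\rf_\rho)E)\ll\rho^5\vol(E).
\]
If moreover $(r,x)\mapsto\exp(r)x$ is injective on $\rf_\rho\times E$, then $\rho^5\vol(E)\ll1$.
\end{lem}

\begin{proof}
The action of $G$ identifies each tangent space of $X$ isometrically with $\gf$, and each tangent space of $\A$ with $\hf$. The differential of $(r,x)\mapsto\exp(r)x$ becomes
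\[
\rf\times\hf\to\gf,\qquad(r',W)\mapsto\tfrac{d}{dt}\big|_{t=0}\exp(r+tr')\exp(tW)\exp(-r).
\]
This does not depend on $x$, and it is an isomorphism at $r=0$. So the Jacobian is $\asymp1$ on $\rf_{\rho_0}\times\A$ if $\rho_0$ is small. Both claims follow by change of variables, since $\dim\rf=5$ and $m(X)=1$.
\end{proof}

The second is the usual Sobolev embedding. It is the only place where $\Sob_{20}$ enters.

\begin{lem}\label{lem:sob}
For $f\in C_c^\infty(X)$ we have $\|f\|_{C^3}\ll\Sob_{20}(f)$.
\end{lem}

\begin{proof}
Fix a bounded open neighborhood $U$ of the identity in $G$. Let $x\in X$ and $\alpha=\alpha_1(x)$, so that $\alpha\gg1$. Write $x=b\Gamma$, where the columns of $b$ form a reduced basis. Their lengths are at least $1/\alpha$ and have product $\asymp1$. So the entries of $b$ are $O(\alpha^2)$ and those of $b^{-1}$ are $O(\alpha)$. If $g,g'\in U$ and $gx=g'x$, then $b^{-1}g^{-1}g'b$ is an integer matrix with entries $O(\alpha^3)$. Hence the map $g\mapsto gx$ is at most $O(\alpha^{27})$-to-one on $U$. Also $\alpha_1(gx)\asymp\alpha$ for $g\in U$. Sobolev's inequality in dimension $8$ now gives
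\[
|F(x)|^2\ll\sum_{\deg\mathcal D\le5}\int_U|\mathcal DF(gx)|^2dg\ll\sum_{\deg\mathcal D\le5}\int_X\alpha_1^{27}|\mathcal DF|^2dm .
\]
Apply this to the derivatives $F$ of $f$ of order at most $3$, and use $\alpha_1^{27}\ll\alpha_1^{40}$.
\end{proof}

\section{Producing effective extra invariance}\label{sec:extra}

In this section $\A$ is a nonempty finite union of closed $H^\circ$-orbits and $M=\vol(\A)$. For $x\in\A$, let $\mu_x$ be the invariant probability measure on $H^\circ x$. Fix $f\in C_b^\infty(X)$ with $\|f\|_{C^3}\le1$, and put $\varphi=Df$. By $a_t$-invariance and~\eqref{e:comm},
\begin{equation}\label{e:means}
\mu_x(\varphi)=0,\qquad\mu_x(Z\varphi)=2\mu_x(Zf)\qquad(x\in\A).
\end{equation}
Since $\varphi$ has the same mean on every orbit, we will be able to compare points of different orbits.

\medskip
\textbf{Generic points.}
For a polynomial $q$, let $\|q\|$ be the largest absolute value of its coefficients.

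\begin{lem}\label{lem:generic}
There is a Borel set $E\subset\A$, containing at least half the volume of each $H^\circ$-orbit in $\A$, such that
\begin{equation}\label{e:generic}
\int_0^1q(s)F(a_nu_sx)\,ds=\mu_x(F)\int_0^1q(s)\,ds+O(e^{-n/5}\|q\|)
\end{equation}
for all $x\in E$, all integers $n\ge0$, all $q$ of degree at most $8$, and $F\in\{\varphi,Z\varphi\}$.
\end{lem}

\begin{proof}
For $0\le j\le8$ let $\Delta^F_{n,j}(x)=\int_0^1s^j\big(F(a_nu_sx)-\mu_x(F)\big)ds$. Let $Y\subset\A$ be an $H^\circ$-orbit. Expanding the square and using $a_nu_s=u_{e^ns}a_n$ and~\eqref{e:decay}, we get
\[
\int_Y|\Delta^F_{n,j}|^2d\mu_Y\ll\int_0^1\!\!\int_0^1(e^n|s-s'|)^{-9/20}ds\,ds'\ll e^{-9n/20}.
\]
As $2/5<9/20$, the function $R=\sum_{F,j,n}e^{2n/5}|\Delta^F_{n,j}|^2$ satisfies $\mu_Y(R)\le C_0$ for an absolute constant $C_0$. Take $E=\{x\in\A:R(x)\le2C_0\}$.
\end{proof}

\textbf{Nearby generic points.}
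The next lemma is the heart of the proof.

\begin{lem}\label{lem:near}
There is an absolute $\rho_1\in(0,\rho_0]$ with the following property. If $x,y\in E$ and $\exp(r)x=\exp(r')y$ for distinct $r,r'\in\rf_{\rho_1}$, then
\[
|\mu_x(Zf)|\ll\|r-r'\|^{1/21}.
\]
\end{lem}

\begin{proof}
Put $d=\|r-r'\|$ and $v=\log(\exp(-r')\exp(r))$, so that $y=\exp(v)x$. The smooth map $(r,r')\mapsto v-(r-r')$ vanishes on the diagonal and has zero derivative at the origin. Hence $v=r-r'+O(\rho_1d)$. Let $p=P_v/d$. If $\rho_1$ is small enough, then $d<1$ and, by~\eqref{e:P},
\[
\|p\|\ll1,\qquad\int_0^1p(s)^2ds\gg1 .
\]
Choose an integer $n\ge0$ with $d\asymp e^{-21n/10}$, and put $\tau=e^{2n}d$. Then
\[
\tau\asymp d^{1/21},\qquad e^{-n/5}\asymp\tau^2,\qquad e^nd\ll\tau^2 .
\]
Conjugation by $a_n$ multiplies the $(1,3)$ entry of a matrix by $e^{2n}$, and the other entries by at most $e^n$. So for $0\le s\le1$ we have $a_nu_sy=\exp(w_s)a_nu_sx$, where
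\[
w_s=\Ad(a_nu_s)v=\tau p(s)Z+O(\tau^2).
\]
Since $\|\varphi\|_{C^2}\ll1$, Taylor's formula along $t\mapsto\exp(tw_s)$ gives
\[
\varphi(a_nu_sy)-\varphi(a_nu_sx)=\tau p(s)\,(Z\varphi)(a_nu_sx)+O(\tau^2).
\]
Multiply by $p(s)$ and integrate over $[0,1]$. Apply~\eqref{e:generic} with $q=p$ to both terms on the left, and with $q=p^2$ on the right. By~\eqref{e:means}, the result is
\[
O(\tau^2)=2\tau\,\mu_x(Zf)\int_0^1p(s)^2ds+O(\tau^2).
\]
Therefore $|\mu_x(Zf)|\ll\tau$.
\end{proof}

\textbf{Almost invariance.}
Lemma~\ref{lem:near} says that generic points are well separated on the orbits where $\mu_x(Zf)$ is large. Such orbits can therefore have only a small total volume.

\begin{prop}\label{prop:inv}
For all $f\in C_b^\infty(X)$ and $W\in\gf_1$,
\[
|\mu_\A(Wf)|\ll M^{-1/105}\|f\|_{C^3}.
\]
\end{prop}

\begin{proof}
We first treat $Z$, with $f$ and $E$ as above. For $\lambda>0$ let
\[
\A_\lambda=\{x\in\A:|\mu_x(Zf)|>\lambda\}.
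\]
This is a union of $H^\circ$-orbits, and it is empty unless $\lambda\ll1$. For such $\lambda$ put $\rho=c_1\lambda^{21}$. If the absolute constant $c_1$ is small enough, then $\rho\le\rho_1$, and Lemma~\ref{lem:near} shows that $(r,x)\mapsto\exp(r)x$ is injective on $\rf_\rho\times(E\cap\A_\lambda)$. By Lemma~\ref{lem:tube},
\[
\vol(\A_\lambda)\le2\vol(E\cap\A_\lambda)\ll\lambda^{-105}.
\]
Consequently
\[
|\mu_\A(Zf)|\le\int_\A|\mu_x(Zf)|\,d\mu_\A(x)\ll\int_0^\infty\min\big(1,M^{-1}\lambda^{-105}\big)d\lambda\ll M^{-1/105}.
\]
Thus $|\mu_\A(Zf)|\ll M^{-1/105}\|f\|_{C^3}$ for every $f\in C_b^\infty(X)$.

As $\rf$ is irreducible, we can fix $h_1,\dots,h_5\in H^\circ$ such that the vectors $\Ad(h_j)Z$ span $\rf$. By~\eqref{e:comm} we have $\mu_\A((\Ad(h_j)Z)f)=\mu_\A(Z(f\circ h_j))$, so the bound holds for these vectors. For $W\in\hf$ we have $\mu_\A(Wf)=0$. The proposition follows by linearity in $W$.
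\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\textbf{From almost invariance to the Haar measure.}
The following plays the role of \cite[Proposition 15.1]{EMV} and \cite[Proposition 4.1]{Mo}. It makes no assumption about the mass in the cusp.

\begin{prop}\label{prop:haar}
Let $\sigma$ be a probability measure on $X$, and suppose that $|\sigma(Wf)|\le\eps\|f\|_{C^3}$ for all $f\in C_b^\infty(X)$ and $W\in\gf_1$. Then for all such $f$,
\[
|\sigma(f)-m(f)|\ll\eps^{1/2}\|f\|_{C^3}.
\]
\end{prop}

\begin{proof}
We may assume $\eps\le1$. For $\chi\in C_c^\infty(G)$ and bounded $F$ put
\[
F_\chi(x)=\int_G\chi(g)F(gx)\,dg .
\]
Derivatives of $F_\chi$ can be moved onto $\chi$, so $F_\chi\in C_b^\infty(X)$ and $\|F_\chi\|_{C^3}\ll_\chi\|F\|_\infty$. Fix once and for all $\chi\ge0$ with integral $1$ and support in $\exp(\gf_1)$. The probability measure $\nu(F)=\sigma(F_\chi)$ is absolutely continuous, say $d\nu=\psi\,dm$. We show that it is close to both $\sigma$ and $m$.

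For $W\in\gf_1$ we have
\begin{equation}\label{e:ftc}
f\circ\exp W-f=\int_0^1W(f\circ\exp tW)\,dt .
\end{equation}
Hence $|\sigma(f\circ g)-\sigma(f)|\ll\eps\|f\|_{C^3}$ for $g\in\exp(\gf_1)$. Averaging against $\chi$ gives
\begin{equation}\label{e:nusigma}
|\nu(f)-\sigma(f)|\ll\eps\|f\|_{C^3}.
\end{equation}

Next let $W\in\gf_1$ and $F\in C_c^\infty(X)$, and write $\Ad(g^{-1})W=\sum_j\theta_j(g)W_j$. By~\eqref{e:comm} we have $(WF)\circ g=\sum_j\theta_j(g)W_j(F\circ g)$, and therefore
\[
(WF)_\chi=\sum_jW_j(F_{\theta_j\chi}).
\]
The functions $\theta_j\chi$ have uniformly bounded derivatives of each order, so the hypothesis gives $|\nu(WF)|\ll\eps\|F\|_\infty$. By~\eqref{e:ftc}, $|\nu(F\circ\exp W)-\nu(F)|\ll\eps\|F\|_\infty$. As $F$ is arbitrary, this means that
\[
\|\psi\circ\exp W-\psi\|_{L^1}\ll\eps\qquad(W\in\gf_1).
\]
Let $\xi=\sqrt\psi$, a unit vector in $L^2(m)$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, we have $\|\xi\circ\exp W-\xi\|_{L^2}^2\ll\eps$. Now~\eqref{e:T} and $0\le m(\xi)\le1$ give
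\[
\|\xi-1\|_{L^2}^2=2(1-m(\xi))\le2(1-m(\xi)^2)=2\|\xi-m(\xi)\|_{L^2}^2\ll\eps .
\]
So $\|\psi-1\|_{L^1}\le\|\xi-1\|_{L^2}\|\xi+1\|_{L^2}\ll\eps^{1/2}$. Together with~\eqref{e:nusigma} this proves the proposition.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:union}.}
By Proposition~\ref{prop:inv}, we may apply Proposition~\ref{prop:haar} to $\sigma=\mu_\A$ with $\eps\asymp\vol(\A)^{-1/105}$. \qed

\begin{cor}\label{cor:ball}
Let $\Omega\subset X$ be compact, let $z\in\Omega$, and let $\eta>0$ be small enough in terms of $\Omega$. If a finite union $\A$ of closed $H$-orbits is disjoint from $\exp(\gf_\eta)z$, then $\vol(\A)\ll\eta^{-2310}$.
\end{cor}

\begin{proof}
Fix a nonzero smooth function $\beta\ge0$ supported in the interior of $\gf_1$. For small $\eta$ the map $W\mapsto\exp(W)z$ embeds $\gf_\eta$ in $X$. Define $f(\exp(W)z)=\beta(W/\eta)$ on its image and $f=0$ elsewhere. Then $\mu_\A(f)=0$, $m(f)\gg\eta^8$ and $\|f\|_{C^3}\ll\eta^{-3}$. Theorem~\ref{thm:union} gives $\eta^{11}\ll\vol(\A)^{-1/210}$.
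\end{proof}

\textbf{Proof of Theorem~\ref{thm:main}.}
Let $M=\vol(\A)$ and $V=\vol(Hx_{i_0})$. We show that $V$ is at least a fixed power of $M$.

Fix a compact set $\Omega\subset X$ with $m(\Omega)\ge3/4$. Put $\eta=c_2(1+V)^{-1/5}$, where $c_2$ is a small absolute constant, and let $T_i=\exp(\gf_\eta)Hx_i$. By the inverse function theorem, $\exp(\gf_\eta)\subset\exp(\rf_{C\eta})H$ for an absolute constant $C$. So Lemma~\ref{lem:tube} gives $m(T_i)\ll\eta^5V\le c_2^5$, and we may assume that $m(T_i)\le1/4$ for every $i$. Then
\[
\int_\Omega\ \sum_{i:\,z\notin T_i}\vol(Hx_i)\,dm(z)=\sum_i\vol(Hx_i)\,m(\Omega\setminus T_i)\ge M/2 .
\]
Hence there is $z\in\Omega$ for which the orbits $Hx_i$ with $z\notin T_i$ have total volume at least $M/2$. These orbits are disjoint from $\exp(\gf_\eta)z$, so Corollary~\ref{cor:ball} gives
\[
M\ll\eta^{-2310}\ll(1+V)^{462}.
\]
If $M_0$ is large enough, it follows that $V\gg M^{1/462}$. Now apply Theorem~\ref{thm:union} to the single orbit $Hx_{i_0}$:
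\[
|\mu_{i_0}(f)-m(f)|\ll V^{-1/210}\|f\|_{C^3}\ll M^{-1/97020}\|f\|_{C^3}.
\]
Since $97020<10^5$, this and Lemma~\ref{lem:sob} complete the proof. \qed

\section{Effective discreteness of the Markov spectrum}\label{sec:markov}

The quantity $\kappa(x)=\inf_{0\ne v\in x}|B(v)|^3$ is constant on $H$-orbits, and its values on $X$ form the ternary Markov spectrum. The following bound was obtained in \cite[Corollary 5.1]{Mo} with the exponent $784\times10^5$. For the number of points of the spectrum above $\eps$, an asymptotic formula has been proved by arithmetic methods by Gamburd, Ghosh, Sarnak and Whang~\cite{GGSW}.

\begin{cor}\label{cor:markov}
For $0<\eps<1$, the closed $H$-orbits on which $\kappa>\eps$ have total volume $O(\eps^{-770})$.
\end{cor}

\begin{proof}
Since $B(e_1)=0$, we have $|B(ge_1)|\ll\eta$ for $g\in\exp(\gf_\eta)$ and $\eta\le1$. So if $\eta$ is a small enough absolute multiple of $\eps^{1/3}$, these orbits are disjoint from the neighborhood $\exp(\gf_\eta)\Z^3$ of the standard lattice. Apply Corollary~\ref{cor:ball} to each finite union of them.
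\end{proof}

\begin{thebibliography}{GGSW}

\bibitem[CHH]{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[DM]{DM} S.~G.~Dani and G.~A.~Margulis, \emph{Values of quadratic forms at primitive integral points}, Invent. Math. \textbf{98} (1989), 405--424.

\bibitem[ELMW]{ELMW} M.~Einsiedler, E.~Lindenstrauss, A.~Mohammadi and A.~Wieser, \emph{Effective equidistribution of semisimple adelic periods and representations of quadratic forms}, arXiv:2503.21068.

\bibitem[EM]{EM} M.~Einsiedler and A.~Mohammadi, \emph{Effective arguments in unipotent dynamics}, in: Dynamics, Geometry, Number Theory: The Impact of Margulis on Modern Mathematics, Univ. of Chicago Press, 2022.

\bibitem[EMV]{EMV} M.~Einsiedler, G.~Margulis and A.~Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. \textbf{177} (2009), 137--212.

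\bibitem[GGSW]{GGSW} A.~Gamburd, A.~Ghosh, P.~Sarnak and J.~P.~Whang, \emph{On indefinite integral ternary quadratic forms}, arXiv:2603.05849.

\bibitem[GMSY]{GMSY} I.~Gekhtman, S.~Machado, O.~Solan and Y.~Yifrach, \emph{Applications of almost stationarity I: quantitative growth of injectivity radius and St\"uck--Zimmer theorem}, arXiv:2608.01382.

\bibitem[JL]{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Ka]{Ka} D.~A.~Kazhdan, \emph{Connection of the dual space of a group with the structure of its closed subgroups}, Funct. Anal. Appl. \textbf{1} (1967), 63--65.

\bibitem[Mo]{Mo} A.~Mohammadi, \emph{A special case of effective equidistribution with explicit constants}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 237--247; arXiv:1010.5492.

\bibitem[MS]{MS} S.~Mozes and N.~Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 149--159.

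\bibitem[Ra]{Ra} M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. \textbf{134} (1991), 545--607.

\bibitem[Se]{Se} A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8}, Amer. Math. Soc., 1965, 1--15.

\bibitem[Wi]{Wi} A.~Wieser, \emph{Effective equidistribution of orbits under semisimple groups on congruence quotients}, arXiv:2407.12760.

\end{thebibliography}

\end{document}
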